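\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\syl}{\mathrm{Syl}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}

\title[A $3$-local characterization by hand]{A Short Proof of the $3$-Local Characterization of $\M_{12}$ and $\SL_3(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Astill and Parker characterized $\M_{12}$ and $\SL_3(3)$ by a pair of
$3$-local subgroups, using machine coset enumeration. We give a short
proof by hand, which constructs the natural action of the group on
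twelve or thirteen points.
\end{abstract}

\maketitle

In $\SL_3(3)$, acting on the projective plane of order three, the
stabilizers of a point and of a line through it are both isomorphic to
$\AGL_2(3)$. They meet in the normalizer of the centre of a Sylow
$3$-subgroup. The Mathieu group $\M_{12}$ has a pair of subgroups with
the same properties: one stabilizes a partition of the twelve points into
four triples, any two of which form a hexad, and the other stabilizes one
of these triples. Astill and Parker \cite{AP} showed that there are no
further examples.

\begin{thmA}
Let $A$ and $B$ be distinct subgroups of a finite group $G$ such that
$G=\gen{A,B}$ and $A\cong B\cong\AGL_2(3)$. Suppose that
$N_G(Z(S))\leq A$, where $S\in\syl_3(A\cap B)$. Then $G$ is isomorphic
to $\SL_3(3)$ or to $\M_{12}$.
\end{thmA}

The only earlier proof known to us is that of \cite{AP}. It classifies
the possible amalgams using Goldschmidt's Lemma and finds a presentation
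on eight generators for the universal completion. The theorem of Feit and
Thompson on self-centralizing subgroups of order three \cite{FT} and a
commutator identity of Burnside then supply four possible sets of extra
relations. Finally the orders of the four resulting groups are found by
computer. The proof below needs no classification of amalgams, no
presentation and no coset enumeration, and a single class multiplication
coefficient takes the place of \cite{FT}.

Our argument turns on one element. We choose $p\in A$ and $r\in B$ of
order four which, in $\SL_3(3)$, would represent the fundamental
reflections of the Weyl group, and we consider $(pr)^3$. If it is trivial,
then $A$ has two double cosets in $G$, and $G$ acts on a projective plane
of order three. If not, then some power $j$ of $(pr)^3$ is an involution,
and $j$ commutes with both $p$ and $r$. We can therefore carry a relation
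for $j$ from one involution centralizer to another. The two relations
obtained in this way are just what is needed to extend the subgroup
$3^2{:}Q_8$ of $A$, one point at a time, to a sharply $5$-transitive group
of degree twelve.

From \cite{AP} we take the opening reduction in Lemma~\ref{local}, the
elements $p$, $r$ and $r^{pr}$, and the idea of working with a
self-centralizing element of order three in $C_G(t)/\gen t$ for an
involution $t$. Everything of this that we need is proved here.
Lemma~\ref{char} is a fragment of the situation analysed in \cite{FT},
and we treat it by a character calculation of the kind made standard by
Brauer and Suzuki. Lemma~\ref{fpf} goes back to Burnside \cite{Burnside};
see also Neumann \cite{Neumann}. The extension method is Witt's
\cite{Witt}, and it also underlies Todd's presentations of the Mathieu
groups \cite{Todd}. For a related approach to $\M_{12}$, through the
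apartments of a highly arc-transitive graph, see Weiss \cite{Weiss}. What
we add is the use of the involution $j$ to find Witt's generators inside
$G$. The graph theoretic Theorem~B of \cite{AP} is deduced there from
Theorem~A, so it too becomes independent of the computer.

All groups are finite. Actions are on the right, $x^y=y^{-1}xy$, and
$O_{3'}(H)$ is the largest normal subgroup of $H$ of order prime to three.
An action is sharply $k$-transitive if it is regular on ordered $k$-tuples
of distinct points.

\section{Preliminaries}

We quote two classical uniqueness results. They are used only to name the
permutation groups that we construct.

\begin{thm}\label{names}
The following hold.
\begin{enumerate}[$(i)$]
\item A system of $13$ points and $13$ lines of size $4$, in which any two
points lie on exactly one line, is isomorphic to the projective plane over
$\mathbb F_3$. Its automorphism group is $\PGL_3(3)\cong\SL_3(3)$, of
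order $5616$.
\item \textup{(Jordan \cite{Jordan})} A sharply $5$-transitive group of
degree $12$ is isomorphic to $\M_{12}$.
\end{enumerate}
\end{thm}

The next two lemmas concern self-centralizing elements of order three.

\begin{lemma}\label{char}
Let $b\in H$ have order three, and suppose that $C_H(b)=\gen b$ and that
$b$ is conjugate to $b^{-1}$. If $v\in H$ is an involution and no conjugate
of $v$ inverts $b$, then $v\in O_{3'}(H)$.
\end{lemma}

\begin{proof}
As $b$ is real and has order three, all character values at $b$ are
integers. Since $\sum_\chi\chi(b)^2=|C_H(b)|=3$, exactly three irreducible
characters $1,\chi_1,\chi_2$ are non-zero at $b$, and $\chi_i(b)=\pm1$.
Put $d_i=\chi_i(b)\chi_i(1)$ and $e_i=\chi_i(b)\chi_i(v)$. Column
orthogonality gives
\[1+d_1+d_2=0=1+e_1+e_2.\]
If $b$ were a product of two conjugates of $v$, then both would invert
$b$. So the class multiplication formula gives
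\[0=\sum_\chi\frac{\chi(v)^2\chi(b)}{\chi(1)}
=1+\frac{e_1^2}{d_1}-\frac{(1+e_1)^2}{1+d_1}
=\frac{(d_1-e_1)^2}{d_1(1+d_1)}.\]
Hence $e_1=d_1$ and $e_2=d_2$, which means that $v$ lies in
$K=\ker\chi_1\cap\ker\chi_2$. Also $b\notin K$, for otherwise
$d_1=d_2=1$. Being self-centralizing, $\gen b$ is a Sylow $3$-subgroup of
$H$. Thus $K\leq O_{3'}(H)$.
\end{proof}

\begin{lemma}[Burnside]\label{fpf}
Let $N$ be a normal subgroup of $H$, and let $b\in H$ have order three with
$C_N(b)=1$. Then every element of $Nb$ has order three, and $C_N(n)$ is
normal in $N\gen b$ for every $n\in N$.
\end{lemma}

\begin{proof}
The element $b$ has $|N|$ conjugates under $N$, and they fill the coset
$Nb$. This proves the first claim. Fix $y\in Nb$ and write $n'=n^y$. Then
$n''n'n=(yn)^3=1$ for all $n\in N$. If $m\in C_N(n)$, it follows that
\[1=(mn)''(mn)'(mn)=m''(n''n')(m'm)n=m''n^{-1}(m'')^{-1}n.\]
So $m''\in C_N(n)$. Thus $y^2=y^{-1}$ normalizes $C_N(n)$, and the
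elements of $Nb$ generate $N\gen b$.
\end{proof}

We use Witt's extension lemma in the following form.

\begin{lemma}[Witt]\label{witt}
Let $Y<M<G$, and let $w\in G\setminus M$ normalize $Y$, with $w^2\in Y$.
\begin{enumerate}[$(i)$]
\item If every $(Y,Y)$-double coset in $M$ contains an element $m$ with
$wmw\in M\cup MwM$, then $\gen{M,w}=M\cup MwM$.
\item Suppose that $M$ is sharply $k$-transitive on the $n$ cosets of $Y$,
where $k\geq2$, and that $(mw)^3\in Y$ for some $m\in M\setminus Y$. Then
$\gen{M,w}$ is sharply $(k+1)$-transitive on the $n+1$ cosets of $M$, and
$Y$ is the stabilizer of the two points $M$ and $Mw$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $w(YmY)w=Y(wmw)Y$, we have $wMw\subseteq M\cup MwM$. Hence
$M\cup MwM$ is closed under multiplication.

(ii) Here $M=Y\cup YmY$ and $wmw=m^{-1}(mw)^3w^{-1}m^{-1}\in MwM$, so (i)
applies. If $w$ normalized $M$, then $(mw)^3\in M$ would give $w^3\in M$
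and so $w\in M$. Thus $Y\leq M\cap M^w<M$. Since $Y$ is maximal in $M$, we
get $M\cap M^w=Y$. So $M$ acts on the cosets of $M$ in $MwM$ as it does on
the cosets of $Y$, and the result follows.
\end{proof}

Finally we fix some facts about the affine group.

\begin{lemma}\label{agl}
Let $X\cong\AGL_2(3)$, $Q=O_3(X)$, $S\in\syl_3(X)$, $D=N_X(Z(S))$ and
$T\in\syl_2(D)$.
\begin{enumerate}[$(i)$]
\item $Q$ is elementary abelian of order $9$ and $C_X(Q)=Q$. It is the only
minimal normal subgroup of $X$, and its subgroups of order three are
conjugate in $X$.
\item $|S|=27$, and $Z(S)$ is a subgroup of $Q$ of order three. The group
$X$ is $2$-transitive on the four cosets of $D$, so $D$ is a maximal
subgroup of order $108$.
\item $T$ is a four-group and $C_X(T)=T$. One involution $t\in T$ inverts
$Q$ and centralizes $S/Q$, and $C_X(t)\cong\GL_2(3)$ is a complement to
$Q$. Each of the other two involutions $v\in T$ has $|C_Q(v)|=3$ and
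$C_X(v)=C_Q(v)T$. One of the two subgroups $C_Q(v)$ is $Z(S)$.
\item $P=O_2(C_X(t))\cong Q_8$ acts regularly on $Q\setminus\{1\}$, and
$X/QP\cong\sym(3)$. There is $p\in P$ with $p^2=t$ which interchanges the
two involutions $v$ by conjugation, and $P=\gen{p,p^b}$ for every
$b\in C_X(t)$ of order three.
\end{enumerate}
\end{lemma}

\begin{proof}
After conjugation we may take $Q$ to be the translation group of
$\mathbb F_3^2$, $D$ its extension by the upper triangular matrices, and
$T$ the group of diagonal matrices. Then $t=-1$, and we take
$p=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. All the
statements can now be read off from the matrices and the decomposition
$\SL_2(3)=Q_8{:}3$.
\end{proof}

\section{The Amalgam}

From now on $G$, $A$, $B$ and $S$ are as in Theorem~A. Put $Z=Z(S)$,
$C=N_G(Z)$, $Q_A=O_3(A)$ and $Q_B=O_3(B)$.

\begin{lemma}\label{local}
The following hold.
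\begin{enumerate}[$(i)$]
\item $S$ is a Sylow $3$-subgroup of both $A$ and $B$, and $C=A\cap B$.
\item $N_G(Q_A)=A$ and $N_G(Q_B)=B$.
\item $S=Q_AQ_B$ and $Z=Q_A\cap Q_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\leq S_1\in\syl_3(B)$. Then $N_{S_1}(S)\leq C\cap B\leq A\cap B$, so
$N_{S_1}(S)=S$ and $S=S_1$. Hence $|S|=27$ and $S\in\syl_3(A)$. Now
$C=N_A(Z)$ and its subgroup $N_B(Z)$ both have order $108$. So
$C\leq A\cap B$, and equality holds because $C$ is maximal in $A$.

Since $Z\leq Q_A$, we have $C_G(Q_A)\leq C\leq A$ and so $C_G(Q_A)=Q_A$.
Therefore $N_G(Q_A)/Q_A$ embeds in $\GL_2(3)$, and $N_G(Q_A)=A$. The same
argument applies to $B$. As $A\neq B$, we get $Q_A\neq Q_B$, which gives
(iii).
\end{proof}

Choose $T\in\syl_2(C)$ and apply Lemma~\ref{agl} to both $A$ and $B$. Let
$t$ and $u$ be the involutions of $T$ which invert $Q_A$ and $Q_B$
respectively. Since $t$ centralizes $S/Q_A\cong Q_B/Z$, we have $t\neq u$.
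Thus $T=\gen{t,u}$, and $Z=C_{Q_A}(tu)=C_{Q_B}(tu)$. Set $P=O_2(C_A(t))$,
and take $p\in P$ and $r\in O_2(C_B(u))$ as in Lemma~\ref{agl}~(iv). Then
\begin{equation}\label{rel}
p^2=t,\qquad r^2=u,\qquad u^p=tu=t^r .
\end{equation}
Put $g=pr$. By \eqref{rel}, conjugation by $g$ induces the cycle
$u\mapsto t\mapsto tu\mapsto u$.

Let $a$ generate $C_{Q_A}(u)$, and put $b=a^g$. Then $\gen a^p=Z$, and so
\begin{equation}\label{ab}
\gen b=Z^r=C_{Q_B}(t).
\end{equation}
In particular $a$ and $b$ lie in $S$, the element $b\in C_A(t)$ normalizes
$P$, $t$ inverts $a$, and $u$ inverts $b$. Also $r\notin C$. Hence
$r\notin A$, $B=C\cup CrC$ and $G=\gen{A,r}$.

Let $H=C_G(t)$ and $\ov H=H/\gen t$, and let $N$ be the preimage in $H$ of
$O_{3'}(\ov H)$.

\begin{lemma}\label{cent}
We have $C_{\ov H}(\ov b)=\gen{\ov b}$, and $N$ contains every $y\in G$
with $y^2=t$.
\end{lemma}

\begin{proof}
By \eqref{ab}, $N_G(\gen b)=C^r\leq B$. Hence, by Lemma~\ref{agl}~(iii),
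\[N_H(\gen b)=C_B(t)=\gen{b,u}\times\gen t\cong\sym(3)\times C_2.\]
As $\gen b$ is characteristic in $\gen{b,t}$, this group is the full
preimage of $N_{\ov H}(\gen{\ov b})$. So $\ov b$ is self-centralizing and
is inverted by $\ov u$. If $y^2=t$, then $y\in H$ and $\ov y$ is an
involution. No conjugate of $\ov y$ inverts $\ov b$, because $N_H(\gen b)$
has no element of order four. Now apply Lemma~\ref{char} to $\ov H$.
\end{proof}

In particular, Lemma~\ref{fpf} applies to $\ov N$ and $\ov b$. We come to
the main step.

\begin{lemma}\label{key}
Suppose that $g^3\neq1$. Then there is an involution $j\in G\setminus A$
which centralizes $p$ and $T$, normalizes $P$, and satisfies
\[(bj)^3\in\gen t\qquad\text{and}\qquad(aj)^3\in\gen u.\]
\end{lemma}

\begin{proof}
Put $h=g^3$ and $x=r^g$, so that $x^2=u^g=t$. By \eqref{rel} we have
$rt=tr^{-1}$, and so $rp=rtp^{-1}=tg^{-1}$. Therefore
\[h=p(rp)r(pr)=ptg^{-1}rg=p^{-1}x\qquad\text{and}\qquad
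h^p=txp=x^{-1}p=h^{-1}.\]
By Lemma~\ref{cent}, $p$ and $x$ lie in $N$, and hence so does $h$. By
Lemma~\ref{fpf}, $C_{\ov N}(\ov p)$ is normal in $\ov N$, so $\ov p$
commutes with its conjugate $\ov p^{\,\ov x}$. Thus
$\ov h^{\,4}=(\ov p\,\ov p^{\,\ov x})^2=1$, and $h$ is a non-trivial
$2$-element.

Let $j$ be the involution in $\gen h$. As $g$ centralizes $h$ and $p$
inverts $h$, the element $j$ commutes with $g$ and $p$. It therefore
commutes with $r$ and with $T=\gen{p^2,r^2}$. Since $C_A(T)=T$ and
$C_T(g)=1$, we have $j\notin A$.

By Lemma~\ref{fpf}, $C_{\ov N}(\ov j)$ is normalized by $\ov b$. It
contains $\ov p$, and so it contains
$\ov P=\gen{\ov p,\ov p^{\,\ov b}}$. As $t\in P$, it follows that $j$
normalizes $P$. Lemma~\ref{fpf} also gives $(bj)^3\in\gen t$. Conjugation
by $g^{-1}$ fixes $j$ and sends $b$ to $a$ and $t$ to $u$. Hence
$(aj)^3\in\gen u$.
\end{proof}

\section{Proof of Theorem A}

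We treat the two possibilities for $g^3$ in turn.

\begin{lemma}\label{sl33}
If $g^3=1$, then $G\cong\SL_3(3)$.
\end{lemma}

\begin{proof}
Set $Y=Q_BT=Z\gen bT$. Then $r$ normalizes $Y$, and $r^2\in Y$. Regard $A$
as the affine group of the plane $Q_A$, with $C_A(t)$ fixing the origin.
Then $Y$ is the stabilizer of the line $Z$. It has three orbits on the
twelve lines: $Z$ itself, the two lines parallel to $Z$, which $t$
interchanges, and the remaining nine, on which $Z\gen b$ is transitive.
Hence $A=Y\cup YaY\cup YpY$. Now
\[rar\in B=C\cup CrC\subseteq A\cup ArA\quad\text{and}\quad
rpr=p^{-1}r^{-1}p^{-1}\in ArA.\]
By Lemma~\ref{witt}~(i), $G=\gen{A,r}=A\cup ArA$. So $G$ is $2$-transitive
on the cosets of $A$, of degree $1+k$, where $k=|A:A\cap A^r|$ divides
$|A:Y|=12$.

This action is faithful. Indeed, a non-trivial kernel $K$ would have
$O_3(K)=Q_A$ by Lemma~\ref{agl}~(i), whereas $N_G(Q_A)=A\neq G$. As $27$
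divides $|G|$, the degree is at least $9$. Hence $k=12$ and
$|G|=13\cdot432=5616$.

The $B$-orbit of the point $A$ has length $|B:C|=4$. Its stabilizer in $G$
is $B$, since $|G:B|=13$ is prime. Call its $13$ images under $G$ lines. By
$2$-transitivity, any two points lie on exactly
$13\binom42/\binom{13}2=1$ line. So Theorem~\ref{names}~(i) embeds $G$ in
$\SL_3(3)$, and the orders agree.
\end{proof}

\begin{lemma}\label{m12}
If $g^3\neq1$, then $G\cong\M_{12}$.
\end{lemma}

\begin{proof}
Take $j$ from Lemma~\ref{key}, and set $L_9=Q_AP$. This group is sharply
$2$-transitive on the nine cosets of $P$. It is normal in $A$, and
$\gen{b,u}\cong\sym(3)$ is a complement to it. We apply
Lemma~\ref{witt}~(ii) three times.

Since $u$ commutes with $a$ and $j$, and $(aj)^3\in\gen u$, there is
$w\in\{j,ju\}$ with $(aw)^3=1$. This $w$ is an involution outside $A$ which
normalizes $P$ and centralizes $T$. Taking $Y=P$, $M=L_9$ and $m=a$, we see
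that $L_{10}=\gen{L_9,w}$ is sharply $3$-transitive on the ten cosets of
$L_9$. The subgroup $P$ fixes $L_9$ and $L_9w$ and is regular on the other
eight points. One of these eight is $L_9wa$, and $wt$ fixes it:
\[L_9wa\cdot wt=L_9a^{-1}wa^{-1}t=L_9wta=L_9wa.\]
If $w=j$, then $wt$ commutes with $p$ and so fixes all four points in the
$\gen p$-orbit of $L_9wa$. This forces $wt=1$, contrary to $w\notin A$.
Therefore $w=ju$.

Next consider the involution $ub\in A\setminus L_9$, which normalizes
$L_9$. As $L_9$ is maximal in $L_{10}$ and $w\notin A$, we have
$L_{10}\cap A=L_9$. So $ub\notin L_{10}$. Moreover
$(w\cdot ub)^3=(jb)^3\in\gen t\leq L_9$. Taking $Y=L_9$, $M=L_{10}$ and
$m=w$, we see that $L_{11}=\gen{L_{10},ub}$ is sharply $4$-transitive on
the eleven cosets of $L_{10}$.

Finally, $u$ normalizes $L_9$ and centralizes $w$, so it normalizes
$L_{10}$. We have $u\notin L_{11}$, because $A=\gen{L_9,ub,u}$ and $27$
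does not divide $|L_{11}|=7920$. Moreover $(ub\cdot u)^3=b^{-3}=1$. Taking
$Y=L_{10}$, $M=L_{11}$ and $m=ub$, we see that $L_{12}=\gen{L_{11},u}$ is
sharply $5$-transitive on the twelve cosets of $L_{11}$. It contains $A$,
and $L_9$ and $P$ are the pointwise stabilizers in $L_{12}$ of three and of
four points respectively.

It remains to show that $r\in L_{12}$. The element $b$ normalizes $P$, so
it permutes the four fixed points of $P$ and fixes one of them. As the
degree is divisible by three, $b$ fixes at least three points. It is
therefore conjugate in $L_{12}$ to an element of $L_9$, which must lie in
$Q_A$. By Lemma~\ref{agl}~(i) and \eqref{ab}, $Z^r=\gen b=Z^y$ for some
$y\in L_{12}$. Then $ry^{-1}\in N_G(Z)\leq A\leq L_{12}$, and so
$r\in L_{12}$. Hence $G=\gen{A,r}=L_{12}$, and $G\cong\M_{12}$ by
Theorem~\ref{names}~(ii).
\end{proof}

Lemmas~\ref{sl33} and~\ref{m12} together prove Theorem~A.

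\end{document}
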